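\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Or}{\mathcal O}
\newcommand{\D}{\mathcal D_{x^*}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\inc}{\mathrel{\#}}

\begin{document}

\title{Switching Times of Geodesics and\\ the Central Limit Theorem in Orthant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the squared distance in an orthant space as a minimum over the times at which a path switches axes. This gives a short, self-contained proof of the theorem of Barden and Le on the limiting distribution of sample Fr\'echet means, in strata of any co-dimension. We prove that the limit exists, which they assume, and remove two further hypotheses. Their covariance matrix needs a correction: we supply the missing term and show, by a three-point example, that the theorem fails without it.
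\end{abstract}

\section{Introduction}

Central limit theorems on stratified spaces have been motivated largely by the space of phylogenetic trees of \cite{BHV}. They were obtained for open books in \cite{Books}, for planar cones in \cite{HMMN} and for strata of low co-dimension in tree spaces in \cite{BLO1} and \cite{BLO2}. Each concerns the Fr\'echet mean of a probability measure $\mu$, the minimiser of
\[y\mapsto\frac12\int d(y,x)^2\,d\mu(x),\]
and describes how the Fr\'echet mean of a large sample fluctuates about it.

Barden and Le \cite{BL} treated every co-dimension, in the orthant spaces of \cite{MOP}. Their main result, Theorem 4 there, identifies the limiting distribution with a Gaussian one on each stratum, away from the boundary of a certain cone. Its proof follows the changes in the sequence of orthants traversed by a geodesic. It then differentiates the directional limits of the logarithm map, shows that certain singular sets are null and locates the support of the limit, before applying the delta method. Mattingly, Miller and Tran \cite{MMT} later proved a central limit theorem for much more general stratified spaces, in a series of four papers developing tangential collapse and escape vectors. To deduce the theorem of \cite{BL} from theirs, one would still have to verify their hypotheses on $\mu$ and compute the second order term of the Fr\'echet function.

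Our proof rests on one formula, derived from the Cauchy--Schwarz inequality in Section 3. It writes $d(y,x)^2-\|y-x\|^2$ as a minimum of functions that are affine in the squared coordinates of $y$, and it has the same form in every stratum. In Section 4, substituting the minimiser for one point into the formula for another gives a second order expansion of the squared distance, with an integrable remainder. Section 5 studies the cone on which the mean of the first order term vanishes. In Section 6, Theorem \ref{thm1} obtains the limit as the minimiser of a random function on that cone, and Theorem \ref{thm2} reads off the result of Barden and Le. Apart from textbook probability and convexity, we use only the CAT(0)-property and the central limit theorem for Lipschitz processes. No result of \cite{BL} or \cite{MMT} is assumed.

Several ingredients are due to others. The description of geodesics, which our formula recasts and reproves, is that of \cite{Owen}, \cite{OP} and \cite{MOP}. The splitting of first derivatives into tangential and normal parts appears in \cite{BL} and \cite{SPM}. The variational description of the limit by a Gaussian field on the tangent cone is found in \cite{MMT}, and passing to the limit in a rescaled criterion is the classical method for constrained and convex $M$-estimators (cf.\ \cite{Geyer}, \cite{HP} and, in metric spaces, \cite{Brunel}).

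Theorem 4 of \cite{BL} cannot be proved exactly as it is stated, since its covariance matrix omits a term in the directions normal to the stratum of the mean. Example \ref{ex1} is a counterexample. Theorem \ref{thm2} covers every case of their theorem with that term restored, and gives their conclusion unchanged whenever the term vanishes.

\section{Orthant spaces}

Let $U$ be a finite set of axes. For $E\subseteq U$, let $\R(E)$ be the coordinate subspace of $\R^U$ that it spans, $\Or(E)$ the open positive orthant in $\R(E)$, and $x_E$ the orthogonal projection of $x$ on $\R(E)$. Write $E(x)=\{a\mid x_a\neq0\}$.

\begin{definition}
Given a symmetric irreflexive relation $\inc$ on $U$, called incompatibility, the corresponding orthant space is
\[X=\{x\in[0,\infty)^U\mid x_ax_b=0\hbox{ whenever }a\inc b\}.\]
Its strata are the orthants $\Or(E)\subseteq X$, and $d(y,x)$ is the infimum of the lengths of piecewise linear paths in $X$ from $y$ to $x$.
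\end{definition}

This is equivalent to the definition in \cite{BL}. By Gromov's criterion, $X$ is a complete CAT(0)-space (\cite{BH}, II.5.18 and II.3.14). Thus, any two points are joined by a unique constant speed geodesic $\gamma:[0,1]\to X$ and, for every $x$,
\begin{equation}\label{cat}
\theta\mapsto d(\gamma(\theta),x)^2-\theta^2d(\gamma(0),\gamma(1))^2\quad\hbox{is convex.}
\end{equation}
In particular, a finite Fr\'echet function has exactly one local minimum.

\vskip 8pt
\noindent\textbf{The tangent cone}

\vskip 4pt
Fix a point $x^*$ in a stratum $\sigma=\Or(E)$, and $\delta>0$ with $2\delta\leqslant x^*_e$ for all $e\in E$. Divide the axes outside $E$ into the set $N$ of those compatible with every axis of $E$ and the set $I$ of the others. Then $L=X\cap\R(N)$ is an orthant space, and the tangent cone at $x^*$ is the metric product $T=\R(E)\times L$. We always write its elements as
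\[u=v+w,\qquad v\in\R(E),\quad w\in L.\]
The map $u\mapsto x^*+u$ is an isometry from $\{u\in T\mid\|u\|\leqslant\delta\}$ onto the closed $\delta$-ball about $x^*$. Each stratum $\tau=\Or(E\cup F)$ with $F\subseteq N$ is said to co-bound $\sigma$, and gives a stratum $T_\tau=\R(E)\times\Or(F)$ of $T$. We allow $F=\emptyset$.

\section{The lengths and supports of geodesics}

For $x,y\in X$ and $t\in(0,\infty]^{E(x)}$, put
\[s_a=\max\{t_b\mid b\in E(x),\ b\inc a\},\qquad
\varphi(t;y,x)=\sum_{a\in U}s_ay_a^2+\sum_{b\in E(x)}\frac{x_b^2}{t_b},\]
where $\max\emptyset=0$ and $\infty\cdot0=0$, and define
\[r(y,x)=\min_t\varphi(t;y,x).\]
Let $A$ be the set of axes of $E(y)$ incompatible with some axis of $E(x)$, and $B$ the set of axes of $E(x)$ incompatible with some axis of $E(y)$. Note that $x_A=y_B=0$. For $b\notin B$ the best choice is $t_b=\infty$. In the other variables $\varphi$ is strictly convex, and tends to infinity when any of them tends to $0$ or $\infty$. So there is a unique minimiser $t(y,x)$, and we denote the corresponding $s$ by $s(y,x)$.

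\begin{proposition}\label{prop1}
For all $x,y\in X$,
\begin{equation}\label{dist}
d(y,x)^2=\|y-x\|^2+r(y,x).
\end{equation}
With $t=t(y,x)$ and $s=s(y,x)$, the geodesic from $y$ to $x$ has coordinates
\begin{equation}\label{geo}
\gamma_a(\theta)=y_a\bigl(1-(1+s_a)\theta\bigr)_+,\qquad
\gamma_b(\theta)=x_b\bigl(1-(1+t_b^{-1})(1-\theta)\bigr)_+
\end{equation}
for $a\in A$ and $b\in B$, its other coordinates being affine in $\theta$.
\end{proposition}

\begin{proof}
Let $\gamma$ be any piecewise linear path from $y$ to $x$ with constant speed on $[0,1]$, so that its squared length is $\sum_c\int_0^1\dot\gamma_c^2$. For $b\in B$, write the switching time $\inf\{\theta\mid\gamma_b(\theta)>0\}$ as $1/(1+t_b)$, and put $t_b=\infty$ for $b\notin B$. By continuity, $\gamma_b$ and all $\gamma_a$ with $a\inc b$ vanish at the switching time of $b$, which therefore lies in $(0,1)$. In particular, for $a\in A$, $\gamma_a$ vanishes at time $1/(1+s_a)$. The Cauchy--Schwarz inequality now gives
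\[\int_0^1\dot\gamma_a^2\geqslant(1+s_a)y_a^2,\qquad
\int_0^1\dot\gamma_b^2\geqslant(1+t_b^{-1})x_b^2,\qquad
\int_0^1\dot\gamma_c^2\geqslant(y_c-x_c)^2\]
for $a\in A$, $b\in B$ and $c\notin A\cup B$. The right hand sides sum to $\|y-x\|^2+\varphi(t;y,x)$.

Conversely, the path \eqref{geo} attains all these bounds with $t=t(y,x)$. It lies in $X$: an incompatible pair in $E(y)\cup E(x)$ consists of some $a\in A$ and $b\in B$, and then $s_a\geqslant t_b$, so that $\gamma_a$ reaches zero no later than $\gamma_b$ leaves it.
\end{proof}

Rescaling $t$ shows that $r(\lambda y,x)=\lambda r(y,x)$ for $\lambda>0$. Taking $t=1$ on $B$ gives the familiar bound $d(y,x)\leqslant\sqrt2\,\|y-x\|$.

To compute the minimiser, join $a\in A$ to $b\in B$ when $a\inc b$ and $s_a(y,x)=t_b(y,x)$. We call the connected components $(A_i,B_i)$ of this bipartite graph the \emph{blocks} of $(y,x)$.

\begin{lemma}\label{lem1}
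In each block, $A_i$ and $B_i$ are non-empty and the common value of the $s_a$ and $t_b$ is $\|x_{B_i}\|/\|y_{A_i}\|$. Consequently,
\begin{equation}\label{blocks}
r(y,x)=2\sum_i\|y_{A_i}\|\,\|x_{B_i}\|.
\end{equation}
Moreover, $t_b\geqslant x_b/\|y\|$ for all $b\in E(x)$, and $t_b\leqslant\|x\|/y_a$ if $b\inc a\in E(y)$.
\end{lemma}

\begin{proof}
Let $c$ be the common value. Multiplying the $t_b$, $b\in B_i$, by a factor $\lambda$ close to 1 multiplies the $s_a$, $a\in A_i$, by $\lambda$ and changes no other $s_a$ with $y_a>0$. Hence $\lambda=1$ minimises $\lambda c\|y_{A_i}\|^2+\|x_{B_i}\|^2/(\lambda c)$, so that $c\|y_{A_i}\|=\|x_{B_i}\|$. All the assertions follow, the last because $t_b\leqslant s_a$.
\end{proof}

We apply this to $y$ in the $\delta$-ball about $x^*$. Every axis of $I$ is incompatible with some $e\in E$, and $y_e\geqslant\delta$. So $t(y,x_I)$ stays in a compact set of finite positive vectors, on which it is the unique minimiser of a jointly continuous function. Thus, on that ball,
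\begin{equation}\label{cont}
t(y,x_I)\hbox{ and }s(y,x_I)\hbox{ are continuous in $y$, with entries at most }\|x\|/\delta.
\end{equation}
For $y\in\sigma$ we have $B=E(x_I)$, so that $(y,x)$ and $(y,x_I)$ have the same blocks and the same value of $r$.

The \emph{support} of a geodesic lists, for each switching time, the pair $(C,D)$ of sets of axes that vanish and appear at that time. By \eqref{geo}, such a pair is the union of all the blocks with a given value of $t$. The following is the exceptional set of \cite{BL}, Definition 11, phrased in terms of compatibility.

\begin{definition}
The set $\D$ consists of those $x$ for which some pair $(C,D)$ in the support of the geodesic from $x^*$ to $x$ has non-trivial partitions $C=C_1\cup C_2$ and $D=D_1\cup D_2$ such that $\|x_{D_1}\|/\|x^*_{C_1}\|=\|x_{D_2}\|/\|x^*_{C_2}\|$ and such that $C_1\times D_2$ contains an incompatible pair while $C_2\times D_1$ does not.
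\end{definition}

\begin{lemma}\label{lem2}
If $x\notin\D$, then $(y,x)$ has the same blocks as $(x^*,x)$ for all $y\in\sigma$ near $x^*$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $y_n\to x^*$. By \eqref{cont}, the graph for $y_n$ is eventually a subgraph of that for $x^*$. Passing to a subsequence, some block $(A_i,B_i)$ for $x^*$ splits in a fixed way into several blocks for $y_n$, of which a fixed one, $(C_1,D_1)$, has the greatest value of $t(y_n,x)$. Let $(C_2,D_2)$ be its complement in the pair $(C,D)$ of the support for $x^*$ that contains $(A_i,B_i)$. By Lemma \ref{lem1} and \eqref{cont}, all four sets are non-empty and $(C_1,D_1)$ has the same ratio at $x^*$ as $(C,D)$. Hence, so has $(C_2,D_2)$.

If $a\in C$, $b\in D_1$ and $a\inc b$, then $a$ and $b$ are joined for $x^*$, so that $a\in A_i$. By maximality they are also joined for $y_n$, so that $a\in C_1$. Thus $C_2\times D_1$ contains no incompatible pair. As $(A_i,B_i)$ is connected, $C_1\times D_2$ must contain one, and so $x\in\D$.
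\end{proof}

We shall also need the following instance of the principle that minimisation preserves submodularity (cf.\ \cite{Topkis}). Here $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lemma}\label{lem3}
If $y$ and $y'$ lie in the closure of one stratum, then
\[r(y\vee y',x)+r(y\wedge y',x)\leqslant r(y,x)+r(y',x).\]
\end{lemma}

\begin{proof}
Let $t$ and $t'$ be the minimisers for $y$ and $y'$. Use $t\wedge t'$ for $y\vee y'$ and $t\vee t'$ for $y\wedge y'$. The total of the terms in $x_b^2$ is unchanged, and the axis $a$ contributes at most
\[(s_a\wedge s_a')(y_a\vee y_a')^2+(s_a\vee s_a')(y_a\wedge y_a')^2\leqslant s_ay_a^2+s_a'(y_a')^2.\qedhere\]
\end{proof}

\section{The logarithm map and the squared distance}

The logarithm $\log_y(x)$ is the initial velocity of the geodesic \eqref{geo}. For $y$ in a stratum $\tau$, let $\Phi_\tau(x;y)$ be the projection of $y+\log_y(x)$ on $\R(E(y))$. By \eqref{geo},
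\begin{equation}\label{log}
\Phi_\tau(x;y)_a=x_a-s_a(y,x)\,y_a,\qquad a\in E(y).
\end{equation}
If $x\notin\D$, Lemmas \ref{lem1} and \ref{lem2} show that $\Phi_\sigma(x;\cdot)$ and $r(\cdot,x)$ are smooth near $x^*$ in $\sigma$. The derivative of the former at $x^*$ is
\begin{equation}\label{M}
M(x)=-\sum_i\frac{\|x_{B_i}\|}{\|x^*_{A_i}\|}\,\Pi_i,
\end{equation}
where $\Pi_i$ is the projection on the orthogonal complement of $x^*_{A_i}$ in $\R(A_i)$, and the Hessian of the latter is $-2M(x)$. This derivative is denoted by $M^\sigma_{x^*}(x)$ in \cite{BL}. The expression given there sums over the pairs of the support, and should be read as \eqref{M} when a pair contains more than one block.

The normal directions have second order coefficients of their own. For $f\in N$, let
\[\kappa_f(x)=\begin{cases}s_f(x^*,x_I)&\hbox{if $f$ is compatible with every axis of }E(x_N),\\0&\hbox{otherwise.}\end{cases}\]
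For $u=v+w\in T$, define
\begin{align*}
\ell_x(u)&=\langle v,x^*-\Phi_\sigma(x;x^*)\rangle-\langle w,x\rangle+\tfrac12r(w,x_N),\\
Q_x(u)&=\|u\|^2-\langle v,M(x)v\rangle+\sum_{f\in N}\kappa_f(x)w_f^2\qquad(x\notin\D).
\end{align*}

\begin{proposition}\label{prop2}
For $u\in T$ with $\|u\|\leqslant\delta$, write
\[d(x^*+u,x)^2=d(x^*,x)^2+2\ell_x(u)+q_x(u).\]
Then
\begin{enumerate}
\item[$(i)$] $\|u\|^2\leqslant q_x(u)\leqslant(1+\|x\|/\delta)\|u\|^2$ for all $x\in X$;
\item[$(ii)$] $q_x(u)=Q_x(u)+o(\|u\|^2)$ as $u\to0$, for each $x\notin\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w'$ be the projection of $w$ on the axes compatible with all of $E(x_N)$. We first show that
\begin{equation}\label{split}
r(x^*+v+w',x_I)\leqslant r(x^*+u,x)-r(w,x_N)\leqslant r(x^*+u,x_I),
\end{equation}
with equality on the left when $u$ is small enough, depending on $x$. In $\varphi(t;x^*+u,x)$, take $t_b=\infty$ for $b\in E$. For $a\in E\cup N$ we have $s_a=\max(s^N_a,s^I_a)$, where $s^N_a$ and $s^I_a$ are the maxima over $b\in E(x_N)$ and $b\in E(x_I)$. Bounding $s_a$ by $s^N_a+s^I_a$ separates the two sets of variables and gives the right hand inequality. If $a$ is compatible with all of $E(x_N)$, as is every $a\in E$, then $s_a=s^I_a$. Using $s_a\geqslant s^N_a$ for the other axes gives the left hand inequality. At the minimisers of the two separated problems this last step loses nothing for small $w$, since there $s^N_a\geqslant\min_{b\in E(x_N)}x_b/\|w\|$ by Lemma \ref{lem1}, while $s^I_a\leqslant\|x\|/\delta$.

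Now write $s^u=s(x^*+u,x_I)$ and
\[\rho(u)=r(x^*+u,x_I)-r(x^*,x_I)-2\sum_{e\in E}s^0_ex^*_ev_e.\]
By \eqref{dist} and \eqref{log}, the inequalities \eqref{split} become
\[\rho(v+w')\leqslant q_x(u)-\|u\|^2\leqslant\rho(u).\]
Using the minimiser for $\tilde u$ as a competitor for $u$ gives
\begin{equation}\label{env}
r(x^*+u,x_I)-r(x^*+\tilde u,x_I)\leqslant\sum_as^{\tilde u}_a\left\{(x^*_a+u_a)^2-(x^*_a+\tilde u_a)^2\right\}.
\end{equation}
Applied to $u$ and $0$, in both orders, this yields
\[2\sum_{e\in E}(s^u_e-s^0_e)x^*_ev_e\leqslant\rho(u)\leqslant\sum_as^0_au_a^2.\]
By \eqref{cont}, we obtain the upper bound in $(i)$, and also $q_x(u)=o(\|u\|)$. So $2\ell_x(u)$ is the derivative of $d(\cdot,x)^2$ at $x^*$ in the direction $u$, and the lower bound in $(i)$ follows from \eqref{cat}.

Similarly, \eqref{env} applied to $v+w'$ and $v$, in both orders, gives
\[\rho(v+w')-\rho(v)=\sum_{f\in N}\kappa_f(x)w_f^2+o(\|u\|^2).\]
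If $x\notin\D$, then $\rho(v)=-\langle v,M(x)v\rangle+o(\|v\|^2)$ by Taylor's theorem. The case of equality in \eqref{split} now gives $(ii)$.
\end{proof}

In particular, $\ell_x$ is the limit, as $\lambda\to0+$, of the functions
\begin{equation}\label{quot}
u\mapsto\left\{d(x^*+\lambda u,x)^2-d(x^*,x)^2\right\}/(2\lambda).
\end{equation}
So it is positively homogeneous, convex along geodesics of $T$, and Lipschitz for the Euclidean norm with constant $\sqrt2\,d(x^*,x)$. It also determines the directional limits of the logarithm map, in terms of which the theorem of \cite{BL} is stated.

\begin{corollary}\label{cor1}
If $\tau$ co-bounds $\sigma$, then $\ell_x$ is differentiable on $T_\tau$ and, for $u\in T_\tau$,
\[\Psi_\tau(x,u;x^*):=\lim_{\lambda\to0+}\Phi_\tau(x;x^*+\lambda u)=x^*-\nabla\ell_x(u).\]
\end{corollary}

\begin{proof}
Since $x^*$ was arbitrary, Proposition \ref{prop2}$(i)$ shows that $\frac12d(\cdot,x)^2$ is differentiable on every stratum, its gradient at $y\in\tau$ being $y-\Phi_\tau(x;y)$. By \eqref{dist}, $r(\cdot,x_N)$ is differentiable on every stratum too, and hence so is $\ell_x$ on $T_\tau$. When differentiable convex functions on an open convex set converge pointwise to a differentiable function, their gradients converge (\cite{Rock}, Theorem 25.7). Apply this to \eqref{quot} on a ball about $u$ in $T_\tau$.
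\end{proof}

\section{Fr\'echet means and their critical cones}

Let $\xi$ have distribution $\mu$ with finite Fr\'echet function, that is, with $\Ex\|\xi\|^2<\infty$. Put $g(u)=\Ex\,\ell_\xi(u)$. By Proposition \ref{prop2}$(i)$, $x^*$ is the Fr\'echet mean of $\mu$ if and only if $g\geqslant0$ on $T$. From now on we assume that this is so and that $\mu(\D)=0$. By \eqref{cont} and \eqref{M}, the norm of $M(x)$ and each $\kappa_f(x)$ are at most $\|x\|/\delta$. Hence their means exist, and we may define
\[Q(u)=\Ex\,Q_\xi(u)\geqslant\|u\|^2,\qquad K=\{u\in T\mid g(u)=0\},\qquad K_\tau=K\cap T_\tau.\]

We have $g(v+w)=g(v)+g(w)$, where $g(v)$ is linear and non-negative, hence zero. So $K$ is the closed cone $\R(E)\times(K\cap L)$. If $\tau=\Or(E\cup F)$ and $w\in\Or(F)$, Euler's identity and Corollary \ref{cor1} give
\[g(w)=-\langle w,\Ex\,\Psi_\tau(\xi,w;x^*)\rangle.\]
The unit vectors of $\Or(F)$ at which this vanishes form the set $\Theta_{\tau,\sigma}$ of \cite{BL}. Thus, $K_\sigma=\R(E)$, any other $K_\tau$ is the product of $\R(E)$ with the cone on $\Theta_{\tau,\sigma}$, and $K$ is the set denoted there by $\mathcal K_\mu$.

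\begin{lemma}\label{lem4}
\begin{enumerate}
\item[$(i)$] $K$ is convex and, almost surely, $\ell_\xi$ is affine along every geodesic in $K$.
\item[$(ii)$] $Q$ is strictly convex along geodesics in $K$.
\item[$(iii)$] Let $\tau=\Or(E\cup F)$ and $u,u'\in K_\tau$. If $z_{E\cup F}=0$ and $u+z\in K$, then $u'+\epsilon z\in K$ for all small $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the midpoint of $u,u'\in K$. The random variable $\ell_\xi(u)+\ell_\xi(u')-2\ell_\xi(m)$ is non-negative and has mean $-2g(m)\leqslant0$. So $m\in K$ and the variable vanishes a.s. Taking a countable dense set of pairs gives $(i)$.

On $K$, the Fr\'echet function at $x^*+\lambda u$ exceeds its minimum by $\frac12\lambda^2Q(u)+o(\lambda^2)$, by Proposition \ref{prop2} and dominated convergence. Hence \eqref{cat} implies that $Q(m)\leqslant\frac12Q(u)+\frac12Q(u')-\frac14d(u,u')^2$, which gives $(ii)$.

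For $(iii)$, we may take $u,u'\in\Or(F)$. Then $y=u'$ and $y'=\epsilon(u+z)$ lie in one closed orthant of $L$. By Lemma \ref{lem3}, $g(y\vee y')+g(y\wedge y')\leqslant g(y)+g(y')=0$. So $y\vee y'\in K$, and $y\vee y'=u'+\epsilon z$ for small $\epsilon$.
\end{proof}

Let $K_\tau^\circ$ be the interior of the convex set $K_\tau$ in $\R(E\cup F)$, and suppose that it is not empty. By $(i)$ and homogeneity, $\ell_\xi$ is a.s.\ linear on $K_\tau$. So, by Corollary \ref{cor1}, $\Psi_\tau(\xi,u;x^*)$ a.s.\ takes a single value $\tilde\Psi_\tau(\xi)$ for $u\in K_\tau^\circ$, and
\begin{equation}\label{lin}
\ell_\xi(u)=\langle u,x^*-\tilde\Psi_\tau(\xi)\rangle,\qquad u\in K_\tau.
\end{equation}

\section{The limiting distribution of sample Fr\'echet means}

Let $\xi_1,\xi_2,\dots$ be independent with distribution $\mu$, and let $\hat\xi_n$ be the Fr\'echet mean of the first $n$ of them.

\subsection{The existence of the limit}

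Independent copies of a random function on a compact subset of a Euclidean space satisfy the central limit theorem in the space of continuous functions, provided that its values and its Lipschitz constant are square integrable (\cite{JM}; see also \cite{vdV}, Example 19.7). Hence
\[G_n(u)=\frac1{\sqrt n}\sum_{i=1}^n\{\ell_{\xi_i}(u)-g(u)\}\]
converges in distribution, for the supremum norm on the unit ball of $T$, to a continuous centred Gaussian field $G$ with the same covariance as $\ell_\xi$. Like the $G_n$, it is a.s.\ positively homogeneous, so that it extends to $T$, and affine along geodesics in $K$. Then
\[J=G+\tfrac12Q\]
is strictly convex on $K$ and tends to infinity with $\|u\|$. It therefore has a unique minimiser $\eta$ on $K$, and no other local minimiser.

\begin{theorem}\label{thm1}
If $\mu$ has finite Fr\'echet function and Fr\'echet mean $x^*$, and $\mu(\D)=0$, then $\sqrt n(\hat\xi_n-x^*)$ converges in distribution to $\eta$.
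\end{theorem}

\begin{proof}
For $u\in T$ with $\|u\|\leqslant\delta\sqrt n$, Proposition \ref{prop2} gives
\begin{align*}
W_n(u)&:=\frac12\sum_{i=1}^n\left\{d(x^*+u/\sqrt n,\xi_i)^2-d(x^*,\xi_i)^2\right\}\\
&=\sqrt n\,g(u)+G_n(u)+\frac12\sum_{i=1}^nq_{\xi_i}(u/\sqrt n)\\
&\geqslant\sqrt n\,g(u)-\|G_n\|\,\|u\|+\tfrac12\|u\|^2.
\end{align*}
With probability tending to one, $2\|G_n\|<\delta\sqrt n$, and we may ignore the complementary event. Then $W_n>0=W_n(0)$ on the sphere $\|u\|=\delta\sqrt n$. By convexity, $\eta_n=\sqrt n(\hat\xi_n-x^*)$ lies inside that sphere and minimises $W_n$. From $W_n(\eta_n)\leqslant0$ we get
\[\|\eta_n\|\leqslant2\|G_n\|,\qquad0\leqslant g(\eta_n)\leqslant\|G_n\|^2/\sqrt n.\]
So $(\eta_n,G_n)$ is tight, and any subsequential limit $(\zeta,G)$ in distribution has $\zeta\in K$ a.s.

Let $\omega_x(\epsilon)$ be the supremum of $|q_x(u)-Q_x(u)|/\|u\|^2$ over $0<\|u\|\leqslant\epsilon$. By Proposition \ref{prop2}, for $x\notin\D$ it is at most $\|x\|/\delta$ and tends to zero with $\epsilon$. Hence, for each $R$,
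\[\Ex\sup_{\|u\|\leqslant R}\Bigl|\sum_{i=1}^nq_{\xi_i}(u/\sqrt n)-\frac1n\sum_{i=1}^nQ_{\xi_i}(u)\Bigr|\leqslant R^2\,\Ex\,\omega_\xi(R/\sqrt n)\longrightarrow0.\]
Also, the coefficients of $\frac1n\sum_iQ_{\xi_i}$ converge to those of $Q$ by the law of large numbers. So, for fixed $u\in K$, the inequalities $W_n(\eta_n)\leqslant W_n(u)$ and $g(\eta_n)\geqslant0=g(u)$ give
\[G_n(\eta_n)+\tfrac12Q(\eta_n)\leqslant G_n(u)+\tfrac12Q(u)+o_{\Pb}(1).\]
In the limit, $J(\zeta)\leqslant J(u)$ a.s. Letting $u$ range over a countable dense subset of $K$ shows that $\zeta=\eta$ a.s.
\end{proof}

\subsection{The Gaussian parts of the limit}

For $\tau=\Or(E\cup F)$ with $K_\tau^\circ\neq\emptyset$, let $V_\tau$ be the covariance matrix of $\tilde\Psi_\tau(\xi)$. The matrix of $Q$ on $T_\tau$ is
\begin{equation}\label{H}
H_\tau=\bigl({\rm Id}_E-\Ex\,M(\xi)\bigr)\oplus{\rm diag}\bigl(1+\Ex\,\kappa_f(\xi)\bigr)_{f\in F}.
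\end{equation}
Let $Z_\tau$ be a centred Gaussian vector in $\R(E\cup F)$ with covariance $H_\tau^{-1}V_\tau H_\tau^{-1}$. We write $\partial K$ for the relative boundary of $K$: the set of its points at which some geodesic in $K$ ends and cannot be prolonged within $K$.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem $\ref{thm1}$, let $\tau=\Or(E\cup F)$ co-bound $\sigma$ and suppose that $\Pb(\eta\in T_\tau)>0$. Then
\[\Pb(\eta\in S)=\Pb(Z_\tau\in S)\]
for every non-empty Borel set $S\subseteq K_\tau^\circ\setminus\partial K$.
\end{theorem}

If $|F|\leqslant1$, then $K_\tau$ is either empty or all of $T_\tau$, so that the hypothesis forces $K_\tau^\circ=T_\tau$. Thus, the sets $S$ are those of both cases of Theorem 4 of \cite{BL}. That theorem assumes in addition that the limit exists, that $\Ex\,M(\xi)$ exists and that each non-empty $\Theta_{\tau,\sigma}$ has non-empty interior. Its matrix $A_{\sigma,\tau}^{-1}$ is \eqref{H} without the terms $\Ex\,\kappa_f(\xi)$.

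\begin{proof}
By \eqref{lin}, $G(u)=-\langle u,Y\rangle$ on $K_\tau$, where $Y$ is centred Gaussian with covariance $V_\tau$. We take $Z_\tau=H_\tau^{-1}Y$, so that
\begin{equation}\label{tang}
J(u)=\tfrac12\langle u-Z_\tau,H_\tau(u-Z_\tau)\rangle+\hbox{constant},\qquad u\in K_\tau.
\end{equation}

For $u\in K_\tau$, let $K_\tau^\perp$ be the set of $z$ with $z_{E\cup F}=0$ and $u+\epsilon z\in K$ for some $\epsilon>0$. By Lemma \ref{lem4}$(iii)$, this set does not depend on $u$. Since $G$ is affine on the intersection of $K$ with any closed stratum, $\Lambda(z)=\{G(u+\epsilon z)-G(u)\}/\epsilon$ depends on neither $u$ nor $\epsilon$. As $Q$ is diagonal in the coordinates of $N$,
\begin{equation}\label{norm}
J(u+z)=J(u)+\Lambda(z)+\tfrac12Q(z)\qquad\hbox{if }u\in K_\tau,\ z\in K_\tau^\perp,\ u+z\in K.
\end{equation}

Let $\Omega_\tau$ be the event that $\Lambda\geqslant0$ on $K_\tau^\perp$. If $\eta\in T_\tau$, then $\Omega_\tau$ occurs, by \eqref{norm} with $u=\eta$ and $z$ small. So $\Pb(\Omega_\tau)>0$. If moreover $\eta\in K_\tau^\circ$, then $\eta=Z_\tau$ by \eqref{tang}. Conversely, suppose that $\Omega_\tau$ occurs and $Z_\tau\in K_\tau^\circ$. Every point of $K$ near $Z_\tau$ has the form $u+z$ of \eqref{norm}, and $J(u+z)\geqslant J(u)\geqslant J(Z_\tau)$. So $Z_\tau$ is a local minimiser, and equals $\eta$. Hence
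\[\{\eta\in S\}=\{Z_\tau\in S\}\cap\Omega_\tau.\]

It remains to show that $\Pb(\Omega_\tau)=1$. Fix $u\in S$ and a non-zero $z\in K_\tau^\perp$. Since $u\notin\partial K$, the geodesic from $u+\epsilon z$ to $u$ can be prolonged a little within $K$, to $u+z'$ say. Its coordinates in $E\cup F$ are affine, by Proposition \ref{prop1}, and so are constant. Thus $z'\in K_\tau^\perp$. As $G$ is affine along this geodesic, $\Lambda(z')$ is a negative multiple of $\Lambda(z)$, so that $\Lambda(z)=0$ on $\Omega_\tau$. A Gaussian variable that vanishes with positive probability vanishes a.s. By separability and the continuity of $G$, $\Lambda$ is therefore a.s.\ identically zero.
\end{proof}

The theorem also holds if $\partial K$ is read as the topological boundary of $K$ in $T$, and only the last paragraph changes. Now $K$ contains a neighbourhood of $u=v+w$. So $K_\tau^\perp$ contains the unit vector $1_f$ for each $f\in N\setminus F$ compatible with $F$, and $\Lambda(z)=\sum_fz_f\Lambda(1_f)$. If $f$ is incompatible with another such axis $f'$, the argument above applies with $z=1_f$ and $z'=\epsilon1_{f'}$. If not, Proposition \ref{prop2}$(i)$, with $w$ and $x_N$ in place of $x^*$ and $x$, gives $\ell_\xi(u+\epsilon1_f)-\ell_\xi(u)=-\epsilon\xi_f+O(\epsilon^2)$. The left hand side is a.s.\ linear in $\epsilon$ and has mean zero, while $\xi_f\geqslant0$. So it vanishes a.s., and again $\Lambda(1_f)=0$ a.s.

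\vskip 6pt
The terms $\Ex\,\kappa_f(\xi)$ are absent when $\tau=\sigma$, and vanish when $x^*$ is the origin. The following example, computed directly, shows that in general they cannot be omitted. It belongs to the non-sticky case for planar cones studied in \cite{HMMN}.

\begin{example}\label{ex1}
Let $U=\{1,\dots,5\}$, two distinct axes being compatible when they are consecutive modulo 5. Then $X$ is a cone of angle $5\pi/2$. Let $\mu$ have mass $1/3$ at each of
\[p_0=(0,0,3,4,0),\qquad p_1=(4,1,0,0,0),\qquad p_2=(4,0,0,0,1).\]
Identify the two quadrants adjacent to the first axis with a half-plane by $y\mapsto(y_1,y_2-y_5)$, so that $p_1$ and $p_2$ become $(4,\pm1)$. Both angles from the first axis to $p_0$ exceed $\pi$, so $d(y,p_0)=\|y\|+5$ for $y$ near $(1,0)$. There, the Fr\'echet function for masses $\pi_0,\pi_1,\pi_2$ is, up to a constant,
\[\tfrac12\|y\|^2+5\pi_0\|y\|-\langle h,y\rangle,\qquad h=(4\pi_1+4\pi_2,\ \pi_1-\pi_2).\]
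For masses near $1/3$, the Fr\'echet mean is therefore $(1-5\pi_0/\|h\|)h$. In particular $x^*=(1,0)$. For the sample frequencies, $1-5\pi_0/\|h\|\to3/8$ and $\sqrt n(\pi_1-\pi_2)$ is asymptotically $N(0,2/3)$. So the second coordinate of $\eta$ is centred Gaussian with variance $(3/8)^2(2/3)=3/32$.

Here $E=\{1\}$, so that $\D=\emptyset$ and $M=0$. Also $K=T$ is a plane, without boundary, and all the hypotheses of Theorem 4 of \cite{BL} hold. For $\tau=\Or(\{1,2\})$, the values of $\tilde\Psi_\tau$ are $(-5,0)$ and $(4,\pm1)$. That theorem would thus give the variance $2/3$, and it fails for $S=\R\times(1,\infty)$. On the other hand, $\kappa_2(p_0)=5$ and $\kappa_2(p_1)=\kappa_2(p_2)=0$, so that $H_\tau={\rm diag}(1,8/3)$ and Theorem \ref{thm2} gives $3/32$.

The term is lost in \cite{BL} where the normal components of $\Phi_\tau(x;\hat\xi_n)$ and $\tilde\Psi_\tau(x)$ are taken to agree for large $n$. At $x=p_0$ they differ by $5y_2/\|y\|$, where $y=\hat\xi_n$, and this is of order $n^{-1/2}$.
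\end{example}

Finally, Theorem \ref{thm1} determines the limit on $\partial K$ as well. For example, if $K$ is the closure of a single stratum $T_\tau$, then \eqref{tang} holds throughout $K$ and may be minimised separately in each coordinate of $F$. So $\eta$ is obtained from $Z_\tau$ by replacing those coordinates by their positive parts. This is the distribution given in Proposition 11 of \cite{BL}, with the same correction to the covariance.

\end{document}
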